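\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Approximating the prefix transposition distance\\ within a factor smaller than $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sorting a permutation with as few \emph{prefix transpositions} as possible is a problem from the theory of genome rearrangements and the design of interconnection networks. The best approximation ratio known for it has been $2$ since its introduction in 2002. We give a randomised polynomial-time algorithm whose ratio is an absolute constant smaller than $3/2$, and hence smaller than any ratio that can be proved against the breakpoint lower bound. The main tool is a general upper bounding technique: up to a negligible overhead, many local rearrangements can be carried out as if each of them found the permutation in the order that suits it best. We use it first to come within about $n/4$ moves of Labarre's cycle graph lower bound, and then to save a linear number of further moves whenever the distance is close to $n/2$. The margin below $3/2$ is very small, and the algorithm is not practical.
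\end{abstract}

\section{Introduction}

Any set of operations that generates the symmetric group defines a sorting problem: find a shortest sequence of operations that turns a given permutation into the identity. The length of that sequence is the \emph{distance} of the permutation. When no efficient exact algorithm is available, one looks for an approximation algorithm, which requires a lower bound on the distance and a way of sorting that comes close to it. This paper deals with \emph{prefix transpositions}, which move an initial segment of the permutation to another position.

In genome rearrangements, the operations stand for mutations (see~\cite{book}). Bafna and Pevzner~\cite{BP} introduced the \emph{cycle graph} to study unrestricted transpositions, and obtained a $3/2$-approximation. That problem is NP-hard~\cite{BFR}, and the ratio has been lowered to $11/8$~\cite{EH,SKRW}.

In network design, the operations are often required to involve the first position. This keeps the degree of the Cayley graph small, and a sorting algorithm then serves as a routing algorithm. Approximation has proved harder under this constraint. The ratio $2$ was obtained for signed prefix reversals~\cite{CB}, for prefix transpositions~\cite{DM} and for unsigned prefix reversals~\cite{FG}, and Labarre~\cite{L20} noted in 2020 that no smaller ratio was known for any of them. The breakpoint lower bound of Dias and Meidanis~\cite{DM} for prefix transpositions was improved by Chitturi and Sudborough~\cite{CS} and by Labarre~\cite{L13}, whose bound is our starting point. Labarre asked whether his general method for lower bounds has a counterpart for upper bounds. Those have stayed close to the trivial $n-1$: the best published one is $n-\log_2 n$~\cite{Nair}.

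We prove that sorting by prefix transpositions can be approximated within a constant factor smaller than $3/2$ (Theorem~\ref{thm:main}). The value $3/2$ is a natural obstacle, since there are permutations at distance $(3n-1)/4$ for which the breakpoint bound is about $n/2$~\cite{L13}. Section~\ref{sec:technique} presents a general upper bounding technique. Section~\ref{sec:upper} uses it to reach the ratio $3/2+\varepsilon$. Section~\ref{sec:new} goes below $3/2$, partly by comparing the algorithm with an optimal sorting sequence instead of a formula.

We borrow several ideas. Viewing a prefix transposition as two exchanges with a fixed element comes from~\cite{L13}. Spending early moves that create no adjacency is how the reverse permutation is sorted in~\cite{DM,FM}. Sharing one overhead among many tasks is the principle of Uhlig's mass production theorem for circuits~\cite{Uhlig}. Apart from Labarre's bound, the only outside result used in the proofs is a theorem of Erd\H{o}s on hypergraphs~\cite{Erdos}.

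\section{Notation and definitions}

\subsection{Rows and moves}

\begin{definition}
A \emph{row} is a linear arrangement of distinct symbols. Its \emph{arcs} are the ordered pairs of consecutive symbols. A \emph{prefix transposition}, or \emph{move}, turns a row $XYZ$ into $YXZ$, where $X$ and $Y$ are nonempty. The \emph{distance} between two rows is the least number of moves that turn one into the other. For $\pi$ in $S_n$, $ptd(\pi)$ is the distance between $\langle\pi_1\cdots\pi_n\rangle$ and $\langle 1\cdots n\rangle$.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The distance between two rows does not increase if, in both rows, we delete a symbol, replace a symbol with a sequence of new symbols, or append new symbols.
\item Let a family of disjoint directed paths cover the symbols of a row, and suppose that all but $j$ of their arcs are arcs of the row. Then at most $2j$ moves turn the row into a concatenation of these paths.
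\end{enumerate}
\end{lemma}
\begin{proof}
A move restricted to a subset of the symbols is a move or does nothing, and the rest of the first claim is clear. For the second, let $x\to y$ be a missing arc. Take the longest part of its path that starts at $y$ and is present in the row, and put it just after $x$. This creates $x\to y$ and destroys no arc of the paths. It exchanges two adjacent intervals, which takes at most two moves: $WXYZ\to YWXZ\to WYXZ$.
\end{proof}

Contracting two consecutive entries $x,x+1$ of $\pi$, or dropping a last entry equal to $n$, therefore preserves the distance, and sorting sequences carry over (see also~\cite{Christie}). We assume from now on that $\pi$ is \emph{reduced}, which means that neither simplification applies.

Regard the first symbol of a row as being \emph{in hand}. A \emph{cut} at $x$ makes the symbol in hand the successor of $x$, and takes the former successor of $x$ in hand. The move $XYZ\to YXZ$ is a cut at the last symbol of $Y$ followed by a cut at the last symbol of $X$. Conversely, a cut at $y$ followed by a cut at $z$ is a move exactly when $z$ lies to the left of $y$.

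\subsection{The cycle graph}

Let $N=n+1$ and $V=\mathbb Z/N\mathbb Z$. We represent $\pi$ by the cycle $\sigma=(0,\pi_1,\ldots,\pi_n)$, and the sorted row by the cycle $\omega:x\mapsto x+1$. A cut at $x$ then exchanges the successors of $0$ and $x$. The first cut of a move splits the cycle in two, and the second one joins the two parts.

\begin{definition}
The \emph{cycle graph}~\cite{BP} of $\pi$ has vertex set $V$, \emph{black} arcs $x\to\sigma(x)$ and \emph{grey} arcs $x\to x+1$. We orient black arcs from left to right, and identify each of them with its tail. We let $f(x)=\sigma(x)-1$, and write $c$ for the number of cycles of $f$.
\end{definition}

The grey arc leaving $f(x)$ has the same head as the black arc $x$, so the cycles of $f$ are the alternating cycles of the cycle graph. Labarre~\cite{L13} proved that $ptd(\pi)\geq (N+c)/2-c_1-e$, where $c_1$ is the number of fixed points of $f$, and $e$ is $0$ if $\pi_1=1$ and $1$ otherwise. For a reduced permutation $c_1+e=1$, so
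\begin{equation}\label{eq:labarre}
ptd(\pi)\geq\frac{N+c}{2}-1.
\end{equation}

\section{A general upper bounding technique}\label{sec:technique}

The cost of changing a few arcs of a row depends on the order in which they appear. We show that, when there are many such changes to make, each can be charged its cost in the most favourable order.

\subsection{Jobs and their weights}

\begin{definition}
A \emph{state} is a permutation of $V$, seen as a set of arcs from each element to its successor. A \emph{job} is a list $g=(y_0,\ldots,y_k)$ of distinct elements. Its \emph{size} is $|g|=k+1$, and its \emph{arcs} are those leaving the $y_i$. \emph{Applying} $g$ gives $y_i$ the former successor of $y_{i-1}$ for $1\leq i\leq k$, and gives $y_0$ the former successor of $y_k$.
\end{definition}

\begin{definition}
Consider a family of disjoint directed paths, called \emph{segments}, that contains the arcs of $g$. The \emph{old segments} of $g$ are those containing its arcs. If applying $g$ turns them into paths again, these are its \emph{new segments}. The \emph{weight} of $g$ is then the least distance between a concatenation of its old segments and a concatenation of its new segments, each taken in any order.
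\end{definition}

By Lemma~\ref{lem:basic}, the weight is at most $2|g|$. It does not increase when segments are lengthened at their ends, or split without removing an arc of $g$.

We obtain segments from a state by \emph{marking} elements. A marked element $x$ is replaced with two symbols: $x'$ receives its incoming arc, and $x''$ its outgoing arc. If every cycle contains a marked element, the state falls into segments, one for each mark.

Call $y_i$ \emph{fresh} if its arc does not lie in the same segment as that of an earlier $y_j$. Call $g$ \emph{acyclic} if, for every $i$, deleting the arcs of $y_0,\ldots,y_i$ and giving $y_1,\ldots,y_i$ their new successors creates no cycle. A job whose elements are all fresh is acyclic.

\begin{lemma}\label{lem:place}
Let $g$ be an acyclic job whose weight is defined. If each of the pairs $(y_0,y_1),(y_2,y_3),\ldots$ contains a fresh element, then the weight of $g$ is at most $|g|/2+4$.
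\end{lemma}
\begin{proof}
We play the moves whose cuts are these pairs, and choose the initial order along the way. Start from a row that consists of one dummy segment. A \emph{joint} is a position just after the last symbol of an old segment or of the dummy; the end of the row is always a joint. No cut is made at a joint. A segment inserted at a joint could therefore have been there from the start, travelling with the symbol before it. We insert each segment just before its first cut.

Let $(y,z)$ be the next pair. We need $z$ to lie to the left of $y$. If $y$ is fresh, insert its segment at the end of the row. If $z$ is fresh, insert its segment at a joint to the left of $y$. Such a joint exists, since otherwise the cut at $y$ would close a cycle of the kind excluded by acyclicity. If $z$ is not fresh, then $y$ is. In that case $z$ lies in a segment inserted earlier, hence to the left of $y$, or in the segment of $y$. There it cannot be to the right of $y$, as the cut at $z$ would close a cycle.

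Finally, insert the segment of $y_k$ at the end if it is still absent. We have made at most $|g|/2$ moves, and only the new arcs leaving $y_0$ and possibly $y_k$ are missing. Delete the dummy and apply Lemma~\ref{lem:basic}.
\end{proof}

\subsection{Executing jobs in batches}

Suppose that $0$ is marked and that the current row is a concatenation of $M$ segments. We view the row cyclically, since a rotation is a single move, and we \emph{name} each segment by its last symbol. The new segments of a job have the same set of names as its old segments.

For each job, fix concatenations $I_1\cdots I_h$ and $J_1\cdots J_h$ of its old and new segments that realise its weight. Let $J_j$ have the name of $I_{i_j}$. If $I_1,\ldots,I_h$ occur in this cyclic order, we can \emph{execute} the job with one move more than its weight. We rotate the row into $I_1Y_1\cdots I_hY_h$, glue each $Y_i$ to the last symbol of $I_i$, and obtain $J_1Y_{i_1}\cdots J_hY_{i_h}$. What stood just before $I_i$ is now followed by one new segment and then by what stood just after $I_{p(i)}$, where $p(i_{j-1}+1)=i_j$ with indices modulo $h$. We call the permutation $p$ the \emph{type} of the job. Given the job, the old cyclic order of the names can be recovered from the new one.

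Consider a family of jobs of the same type, no two of which share a segment. Starting at the segment named $0'$, divide the row into $Q$ \emph{cells} of $\lfloor M/Q\rfloor$ or $\lceil M/Q\rceil$ consecutive segments. A job lies in the \emph{box} $(C_1,\ldots,C_h)$ if $I_i$ lies in the cell $C_i$ for all $i$. A \emph{$t$-grid} is a product $\mathcal C_1\times\cdots\times\mathcal C_h$ of sets of $h^22^t$ cells each, all of whose boxes contain a job.

\begin{lemma}\label{lem:batch}
Given a $t$-grid, we can make $O(h^2)$ preparatory moves and then execute $t$ jobs of the family in succession. The preparation permutes the positions of the segments in a way that depends only on the grid and the type. Each job may be chosen freely within a certain box of the grid.
\end{lemma}
\begin{proof}
We first find $h^2$ disjoint intervals of the row, $h$ for each $i$, such that those for $i$ contain $2^t$ cells of $\mathcal C_i$ each. Sweep the row, and close an interval as soon as it contains $2^t$ cells of some $\mathcal C_i$ that still needs one. Each interval takes at most $2^t$ cells from any set that still needs one, so the sweep succeeds.

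Order $\{1,\ldots,h\}$ by listing the cycles of $p$ one after the other, each in its own order. Then $p(i)$ comes before $i$, equals $i$, or immediately follows $i$. Using Lemma~\ref{lem:basic}, rearrange the intervals into $h$ disjoint \emph{slots}, each made of one interval for every $i$, in that order.

We maintain the following invariant. When $j$ jobs remain to be executed, each slot contains a group of $2^j-1$ unused cells of every $\mathcal C_i$, the groups appearing in the chosen order. Number the slots cyclically from $1$ to $h$, and use in slot $i$ the middle cell of its group for $\mathcal C_i$. These cells form a box of the grid. Any job in that box has its segments in the required cyclic order, so we can execute it.

The left part of slot $i$, one new segment and the right part of slot $p(i)$ are now consecutive, and we take them as a new slot. The left part supplies groups of $2^{j-1}-1$ cells for all indices up to $i$, and the right part for all indices from $p(i)$ onwards. This covers every index, so the invariant is preserved.
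\end{proof}

The cost of the preparation does not depend on $t$. It remains to find grids. A random order contains them, and we will see that the batches destroy too little randomness for them to disappear. We use Erd\H{o}s's theorem~\cite{Erdos}: for $\nu$ large in terms of $h$ and $s$, every $h$-uniform hypergraph with $\nu$ vertices and at least $\nu^{h-1/s^{h-1}}$ edges contains a complete $h$-partite hypergraph with parts of size $s$.

A \emph{layer} is a set of pairwise disjoint jobs. Given a sequence of layers, a \emph{partial state} is obtained from $\sigma$ by applying some initial layers and some jobs of the next layer. The other jobs of that layer are \emph{pending}.

\begin{theorem}\label{thm:amortise}
For all $K$, $m$ and $\varepsilon>0$, there is a $\Lambda$ such that the following holds for all large $n$. Suppose that $K$ layers of jobs of size at most $m$ turn $\sigma$ into $\omega$. Let a set $B\ni 0$ and numbers $w(g)\geq0$ be such that, in every partial state,
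\begin{enumerate}
\item[(a)] every cycle of length at most $\Lambda$ meets $B$;
\item[(b)] every pending job $g$ has weight at most $w(g)$, under every marking that includes $B$, for which this weight is defined and the old segments of $g$ have at most $\Lambda$ arcs each.
\end{enumerate}
Then a randomised polynomial-time algorithm finds, with probability at least $1/2$, a sequence that sorts $\pi$ and has length at most
$$\sum_g\bigl(w(g)+1\bigr)+4|B|+\varepsilon N.$$
\end{theorem}
\begin{proof}
\emph{Rounds and marks.} Let $\eta=\varepsilon/20$ and $R=\Lambda^2$. Give each job an independent uniform number in $\{1,\ldots,R\}$. The jobs of a layer with the same number form a \emph{round}, and we take the rounds in order, layer by layer. Mark $B$, and mark every other element independently with probability $\eta$. Finally, in each of the $KR+1$ states between rounds, mark one element of every cycle that is still unmarked. By (a), the expected number of these final marks is at most $(KR+1)(1-\eta)^\Lambda N$.

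Call a job \emph{good} if, at the start of its round, its old segments have at most $\Lambda$ arcs each, contain no arc of another job of the round, and do not include the segment named $0'$. The final marks only shorten segments, so we ignore them in the next two estimates. By (a), the first requirement fails only if $\lfloor\Lambda/2\rfloor$ distinct elements on one side of an arc of the job are all unmarked. This has probability at most $2m(1-\eta)^{\lfloor\Lambda/2\rfloor}$. If it holds and the job has number $i$, condition on the random marks and on the earlier rounds. The segments of the job meet at most $m\Lambda$ other pending jobs, each of which has number $i$ with probability $1/(R-i+1)$. Averaging over $i$, the second requirement fails with probability at most $m\Lambda(1+\ln R)/R$. The third excludes at most one more job per round.

There are at most $KN$ jobs. We can therefore fix $\Lambda$ so that, with probability at least $3/4$, at most $\eta N/m$ jobs are not good and the number $M$ of marks satisfies $\eta N/2\leq M\leq|B|+2\eta N$. Assume that this is so. A good job creates no unmarked cycle, because that cycle would survive until the end of its round. Its weight is thus defined, and at most $w(g)$ by (b). Optimal concatenations for it can be found in constant time.

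\emph{The procedure.} Start from the row $\langle0''\,\pi_1\cdots\pi_n\,0'\rangle$, with every other marked element $x$ replaced by $x'x''$. Spend at most $2M$ moves to put its segments in a uniformly random cyclic order. In each round, as long as some type has at least $\theta M$ good jobs waiting, execute a batch of $t$ jobs of the first such type by Lemma~\ref{lem:batch}. Then apply all the remaining jobs of the round at once by Lemma~\ref{lem:basic}, keeping the cyclic order of the names. A job changes at most $m$ arcs within segments and at most $m$ arcs between segments, so this costs at most $4m$ moves per job. After the last round, at most $2M$ moves produce $\langle0''\,1\cdots n\,0'\rangle$. Deleting the extra symbols gives a sequence that sorts $\pi$.

The number of types and of rounds is bounded. Choose the constant $\theta>0$ so that at most $\eta N/m$ good jobs are left over in all, and the constant $t$ so that all preparations cost at most $\eta N$ moves. The total length is then within the stated bound.

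\emph{Existence of grids.} Let $v\geq\theta M$ be the number of waiting good jobs of the chosen type. Call a box \emph{popular} if it contains at least $v/(2Q^h)$ of them, so that at least half of them lie in popular boxes. By Erd\H{o}s's theorem, there are constants $\xi>0$ and $Q_0$ such that, for $Q\geq Q_0$, any $Q^{h-\xi}$ boxes include a product of $h$ sets of $h^22^t$ cells. So if there is no $t$-grid of popular boxes, some set of fewer than $Q^{h-\xi}$ boxes contains $\lceil v/2\rceil$ of the jobs.

Fix such a set of boxes and $\lceil v/2\rceil$ jobs. In a uniformly random cyclic order, reveal the positions of their segments one at a time. There are at most $M/2+h$ of these segments, so each falls in a given cell with conditional probability at most $3/Q$. The proportion of cyclic orders with no grid of popular boxes is therefore at most
\begin{equation}\label{eq:nogrid}
2^{Q^h}\,2^v\,\bigl(3^hQ^{-\xi}\bigr)^{v/2}\leq Q^{-\xi\theta M/4},
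\end{equation}
provided that $Q_0$ is large enough and $M$ is large in terms of $Q$.

In the $j$th batch we use $Q_j$ cells and a grid of popular boxes, and we draw each job uniformly from its box. The \emph{record} of a batch is its grid and its list of jobs. There are at most $Q_j^{O(1)}M^t$ records, and given the current order each has probability at most $(2Q_j^m/\theta M)^t$. The product of these two numbers is at most $Q_j^b$ for a constant $b$. The earlier records determine the waiting jobs and the chosen type, and given these records the current cyclic order determines the initial one. Summing over the records and using~\eqref{eq:nogrid}, the probability that batch $j$ is the first to have no grid is at most
$$Q_j^{-\xi\theta M/4}\prod_{i<j}Q_i^b.$$
Let $Q_j\geq Q_0$ be the least integer that makes this at most $2^{-M}$. Then $\log Q_j\leq b'\bigl(1+M^{-1}\sum_{i<j}\log Q_i\bigr)$ for a constant $b'$, whence $\log Q_j\leq b'e^{b'j/M}$. Since $j\leq KN\leq2KM/\eta$, the $Q_j$ are bounded by a constant. So~\eqref{eq:nogrid} applies for large $n$, grids can be found by exhaustive search, and all batches succeed except with probability $KN2^{-M}$.
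\end{proof}

\section{An upper bound on the prefix transposition distance}\label{sec:upper}

The obvious jobs follow the cycles of $f$, but they may create short cycles. For instance, the grey arc $x\to x+1$ cannot coexist with a black arc $x+1\to x$. We avoid this by removing about half of the black arcs in advance, each at the price of one extra cut.

\subsection{Runs and head starts}

\begin{definition}
Let a set $S$ of black arcs be \emph{opened}, that is, deleted. Let $s\in S$, let $s^*=f^{k+1}(s)$ be the next element of $S$ on its cycle of $f$, and put $e_i=f^i(s)$. Then $(e_1,\ldots,e_k,s^*)$ is a \emph{run} of \emph{length} $k$, with \emph{entry} $\sigma(s)$ and \emph{exit} $s^*$. To \emph{perform} it is to delete the black arcs $e_1,\ldots,e_k$ and to add the grey arcs leaving $e_1,\ldots,e_k,s^*$. These lead respectively to the entry and to $\sigma(e_1),\ldots,\sigma(e_k)$.
\end{definition}

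We start from the unopened black arcs, with $0$ and possibly other elements marked. The \emph{blocks} are the connected components of the black and grey arcs currently present. Since $0$ is marked, no block is an entirely black or entirely grey cycle.

\begin{lemma}\label{lem:safe}
Suppose that every block is a path with at most one black arc. This remains true when a run of positive length is performed, and also when it is stopped after replacing the arcs leaving $e_1,\ldots,e_i$.
\end{lemma}
\begin{proof}
Deleting black arcs of the run breaks their blocks into grey paths. Let $A$ be a block that keeps its black arc. A new arc can enter $A$ only if $A$ starts at the entry. That arc comes from the grey path ending at $e_1$, which starts where another block started and so receives no new arc. Symmetrically, a new arc can leave $A$ only if $A$ ends at the exit, and it leads to a grey path that no new arc leaves. Hence $A$ ends up in a path with no other black arc.
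\end{proof}

To beat the factor $3/2$, we will perform some well chosen runs before opening every second arc. If the entry and exit of a run are marked, we define the \emph{weight of the run} as that of the job $(s^*,e_1,\ldots,e_k)$, the segments being the blocks with an arc added from the exit to the entry. This job performs the run.

\begin{definition}\label{def:head}
A \emph{head start} consists of a set $S_0$ of opened arcs, a set $B_0\ni0$ of marked elements, and some \emph{special} runs of $S_0$. The special runs are divided into layers, and their entries and exits are marked. We write $U$ for the set of their black arcs. Two conditions must hold.
\begin{enumerate}
\item[(H1)] When the special runs are performed layer by layer, in any order within a layer, all blocks remain paths.
\end{enumerate}
After performing them, open the second, fourth, \ldots\ black arc of every block, and let $S_1\supseteq S_0$ be the resulting set of opened arcs.
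\begin{enumerate}
\item[(H2)] If $S_1$ is opened from the outset, every special run of length $k$ has weight at most $k/2+8$ when its turn comes.
\end{enumerate}
\end{definition}

\subsection{From a head start to a sorting sequence}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C\geq0$ with the following property. Fix $W$ and $\varepsilon>0$, and let $n$ be large. Suppose that we are given a head start with at most $W$ layers and special runs of length at most $W$, and define its \emph{gain} as $G=|U|-|S_0|-C|B_0|$. Then we can find, in expected polynomial time, a sequence that sorts $\pi$ and has length at most
$$\frac{3N}{4}+\frac c2-\frac G4+\varepsilon N.$$
\end{theorem}
\begin{proof}
It suffices to obtain the error term $O(\varepsilon N)$ with constant probability, since the length can be checked and the attempt repeated. The implied constants in $O(\varepsilon N)$ and $O(|B_0|)$ will be absolute. Let $\ell=\lceil1/\varepsilon\rceil$, $m=\max(W+1,\ell^2)$ and $K=W+6$, and take $\Lambda$ from Theorem~\ref{thm:amortise}.

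Open at most $c+\varepsilon N$ further arcs outside $U$, so that the resulting set $S\supseteq S_1$ meets every cycle of $f$ and all \emph{ordinary} (that is, non-special) runs have length less than $\ell$. Then
\begin{equation}\label{eq:S}
|S|\leq\tfrac12\bigl(N-|U|+|S_0|\bigr)+c+\varepsilon N.
\end{equation}

\emph{Temporary arcs.} Divide the ordinary runs into three classes: those of odd length, those of positive even length, and those of length $0$. Within each class, join the exits to the entries by \emph{temporary} arcs, according to a uniformly random bijection. Join the exit of each special run to its own entry by a temporary arc. Together with the unopened black arcs, the temporary arcs form a state.

We \emph{flag} the temporary arcs of the special runs and of the classes with fewer than $\varepsilon N$ runs. Let $H$ be the undirected multigraph formed by the other temporary arcs and all black and grey arcs. We also flag every temporary arc that lies on a cycle of $H$ of length at most $\Lambda+2m$. There are $O(N^j)$ possible cycles of that kind with $j\geq1$ temporary arcs, each present with probability $O(N^{-j})$, where these constants depend on $\Lambda$, $m$ and $\varepsilon$. So with probability at least $1/2$ this step flags a bounded number of arcs. From now on,
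\begin{quote}
$(*)$ no closed walk in $H$ of length at most $\Lambda+2m$ uses an unflagged temporary arc exactly once.
\end{quote}

Temporary arcs form closed \emph{chains} in two ways: alternating with the opened black arcs, and alternating with the runs. By $(*)$, every chain with fewer than $\ell$ temporary arcs contains a flagged one. Flag at most $4\varepsilon N$ more arcs, so that any $\ell$ consecutive temporary arcs of a chain include a flagged one. In all, $|B_0|+O(\varepsilon N)$ arcs are flagged. Let $B$ consist of $B_0$ and both ends of every flagged arc.

\emph{The layers.} Removing the flagged arcs from the chains of the first kind leaves sequences $(s_0,\ldots,s_j)$ of opened arcs, in which each $s_i$ with $i\geq1$ has an unflagged temporary arc to $\sigma(s_{i-1})$. These sequences are the jobs of layer~1. They create all unflagged temporary arcs, and they match the tails of the flagged arcs with their heads in some way. We call the arcs of any such matching flagged.

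Removing the flagged arcs from the chains of the second kind leaves sequences of runs. Every permutation is a product of two involutions, so layers~2 and~3, with jobs of size~$2$, can rematch the flagged arcs in such a way that each sequence is closed by a flagged arc from its last exit to its first entry. Such a sequence is performed by one job, which lists the last exit followed by the other elements of its runs in order. We apply the jobs of the special runs, in their layers, and then one layer for each class, with the runs of length $0$ last. The result is $\omega$.

All jobs have size at most $m$, and there are $O(|B_0|+\varepsilon N)$ of them. Their sizes add up to $|S|$ in layer~1, and to $N$ after layer~3. We will check the hypotheses of Theorem~\ref{thm:amortise} with $w(g)=|g|/2+8$. That theorem then gives $(N+|S|)/2+O(|B_0|)+O(\varepsilon N)$ moves, and~\eqref{eq:S} gives the result.

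\emph{Hypothesis (a).} A cycle of length at most $\Lambda$ that avoids $B$ contains no flagged arc, and by $(*)$ no other temporary arc. So it consists of black and grey arcs. This is excluded by (H1), by Lemma~\ref{lem:safe}, and by the fact that no black arc remains in the last layer.

\emph{Hypothesis (b).} Jobs of size $2$ have weight at most $4$, so let $g$ be a pending job outside layers~2 and~3. A flagged arc is a segment by itself. The arcs of $g$, apart from a closing flagged arc, lie on a walk $\Gamma$ in $H$ of length at most $2m$, namely the corresponding part of a chain. Suppose that one arc of $g$ is \emph{followed} by another, meaning that they lie in this order in a segment with no arc of $g$ between them. The path $\Pi$ between them and a part of $\Gamma$ form a closed walk. The temporary arcs of $\Gamma$ are either arcs of $g$ or not yet present, so none of them lies on $\Pi$. By $(*)$, neither $\Pi$ nor that part of $\Gamma$ contains a temporary arc. Hence $g$ is not in layer~1, the path $\Pi$ lies within a block, and both its ends belong to the same run.

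It follows that all elements of a job of layer~1 are fresh, and Lemma~\ref{lem:place} applies. The same is true in the last layer, where $\Pi$ would be a grey path from some $x+1$ to $x$, which is too long for a segment. For a special run, the old segments are obtained from blocks by splitting and lengthening, so (H2) applies.

It remains to treat the ordinary runs of positive length. By Lemma~\ref{lem:safe}, there are only two possibilities for a run $(e_1,\ldots,e_k,s^*)$ of $g$. Either the temporary arc into its entry is followed by some $e_i$ or by $s^*$, or some $e_i$ is followed by $s^*$. In particular, the arcs of $g$ appear in each segment in the order of $g$. The arc into the entry is not followed by $e_1$, nor is $e_k$ followed by $s^*$, since either would again give a grey path from $x+1$ to $x$.

The job is acyclic. Indeed, beyond an uncut temporary arc of $g$, its segment is intact up to its end. Any other temporary arc is also joined to an end of its segment by an intact path. A cycle would therefore consist of black and grey arcs, against Lemma~\ref{lem:safe}.

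At most two elements of a run are not fresh: $s^*$, and one $e_i$ with $i>1$. So Lemma~\ref{lem:place} applies, unless $(e_k,s^*)$ is one of its pairs and neither element is fresh. This cannot happen for odd lengths, where every exit is the first element of its pair. For even $k$, we adapt the proof of that lemma so as to put $s^*$ to the left of $e_k$. In this situation $e_k$ is the last arc of $g$ in its segment, and $s^*$ follows some $e_j$ with $j<k$.

If $j=k-1$, the preceding move brings $s^*$ to the front, ahead of every other arc of $g$, and there is nothing to do. Otherwise $k\geq4$, and the preceding pair $(e_{k-2},e_{k-1})$ consists of two fresh elements, whose segments we insert as follows.
\begin{itemize}
\item Suppose that $s^*$ is already in the row, to the right of $e_k$. Insert the segment of $e_{k-1}$ at the joint that ends the segment of $e_k$, and that of $e_{k-2}$ at the end of the row. The move then brings $s^*$ ahead of $e_k$.
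\item Otherwise, insert both segments, that of $e_{k-1}$ first, at a joint to the left of $e_k$. There is one just before the first symbol of the segment of $e_1$, from which the row now runs through $e_1$ and the entry to $e_k$. Then $s^*$ is to the left of $e_k$, and the move only rearranges symbols to the left of $e_k$.
\end{itemize}
In all cases the weight is at most $|g|/2+4$.
\end{proof}

The \emph{empty} head start has $S_0=U=\emptyset$ and $B_0=\{0\}$. Combining it with~\eqref{eq:labarre} gives a first approximation.

\begin{corollary}\label{cor:first}
For every $\varepsilon>0$ and all large $n$, we can sort $\pi$ in expected polynomial time with at most $ptd(\pi)+(1/4+\varepsilon)N$ moves.
\end{corollary}

\section{New results on approximating the distance}\label{sec:new}

Corollary~\ref{cor:first} already gives a ratio below $3/2$ unless $ptd(\pi)$ is close to $N/2$. We show that in this remaining case one of two constructions yields a head start of linear gain. Throughout, $D=2C+2$.

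\subsection{Imitating an optimal sequence}

Fix an optimal sorting sequence, which is of course unknown to the algorithm. Call $x$ \emph{clean} if the sequence cuts exactly once at $x$, the next cut is at $f(x)$, and it cuts exactly once at $f(x)$.

\begin{lemma}\label{lem:clean}
At most $3(2\,ptd(\pi)-n)+2$ elements are not clean.
\end{lemma}
\begin{proof}
Let $j=2\,ptd(\pi)-n$. Since $\pi$ is reduced, each nonzero element is cut at least once. So at most $j$ elements are cut repeatedly, and they account for at most $2j$ cuts. A single cut at $x$ takes $f(x)+1$ in hand. If the next cut is the only one at its element, it gives that element its final successor, so it is at $f(x)$. Thus $x$ is clean unless it is $0$, is cut repeatedly, is cut last, or is cut just before an element that is cut repeatedly.
\end{proof}

For a set $U\subseteq V$ that contains no cycle of $f$, let $a(U)$ be the number of $x\in U$ with $\sigma(x)\in U$, and let $q(U)$ be the number of maximal paths of $f$ in $U$. Put
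$$\widehat U=U\cup\sigma(U)\cup\sigma^{-1}(U)\cup f(U)\cup f^{-1}(U).$$
A set of clean elements contains no cycle of $f$, since $f(x)$ is cut later than $x$.

\begin{lemma}\label{lem:imitate}
Fix $W$. Given disjoint sets $T_1,T_2,\ldots\subseteq V$ of size at most $W$, we can compute in polynomial time a head start, with at most $W$ layers and special runs of length at most $W$, whose gain is at least
$$\sum_j\bigl(a(U_j)-D\,q(U_j)\bigr)-C$$
for every choice of sets $U_j$ of clean elements with $\widehat{U_j}\subseteq T_j$.
\end{lemma}
\begin{proof}
Consider any sets $U_j$ with $\widehat{U_j}\subseteq T_j$ that contain no cycle of $f$, and let $U$ be their union. Open the elements of $\sigma(U)\cup f(U)\cup f^{-1}(U)$ outside $U$. The maximal paths of $f$ in $U$ give runs, which we declare special. Mark their entries and exits, and $0$. At most $|U|-a(U)+2q(U)$ arcs are opened, so the gain is at least $a(U)-Dq(U)-C$.

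In a block, a black arc outside $U$ can only be preceded by other such arcs. Indeed, the arc after a black arc of $U$ is in $U$ or opened, and a grey arc leads to the head of a black arc of $U$ or to a marked entry. Also, a grey arc leaving an exit begins its block. Define the \emph{core} of a block as its part from the first to the last arc of the current run. Then every core, and every cycle, consists of arcs leaving elements of $U$. Such arcs never link two different sets $U_j$, because the $T_j$ are disjoint.

By Lemma~\ref{lem:basic}, weights depend only on the cores. We can therefore test (H1) and (H2) for each $j$ separately, in constant time. We test (H2) with only $S_0$ opened, which suffices. In each $T_j$ we choose a set and an order of its runs that pass the test and maximise $a-Dq$, and we put the $i$th run in the $i$th layer. It remains to show that a set $U$ of clean elements passes the test.

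The optimal sequence cuts the elements $e_1,\ldots,e_k,s^*$ of each special run consecutively. Order the runs as it does. Just before the cut at $e_1$, and just after the cut at $e_k$, every element of $U$ has the same successor in the optimal sequence as in our process before and after the run.

After the cut at $e_k$, each cycle of the permutation reached by the optimal sequence contains $0$ or the element $s^*$ that is cut next. Neither belongs to $U$. So no cycle consists of arcs leaving $U$, which proves (H1).

If $k\leq2$, the weight is at most $6$. Otherwise, take the rows of the optimal sequence just before the first and just after the last of its moves that make both cuts among $e_1,\ldots,e_k$. Append $0'$ to both rows, double the marked elements, keep only the symbols of the cores, and append the two symbols of the arc from exit to entry. The resulting rows are at distance at most $k/2$. The first contains all arcs of the old segments, except possibly $e_1$. The second contains all arcs of the new segments, except possibly those leaving $e_1$, $e_k$ and $s^*$. By Lemma~\ref{lem:basic}, the weight is at most $k/2+8$, which proves (H2).
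\end{proof}

\subsection{Exploiting long steps}

Let $r$ and $L$ be positive integers. Remove at most $N/r+c$ elements, at least one from each cycle of $f$, so that the rest falls into paths of $f$ with at most $r$ elements. We call these paths \emph{tracks}; there are at most $N/r+c$ of them. For a track $Z$, the set $\widehat Z$ has at most $5r$ elements, and each element lies in at most five such sets. We can therefore colour the tracks with $\Delta=20r+1$ colours, so that tracks of the same colour have disjoint sets $\widehat Z$.

Call $x$ a \emph{contact} if $x$ and $\sigma(x)$ lie in the same track. Call $x$ \emph{long} if $f(x)$ is not one of $\sigma(x),\ldots,\sigma^L(x)$.

\begin{lemma}\label{lem:long}
Suppose that a colour has $\tau$ tracks, which contain $\kappa$ contacts and $\lambda$ long elements in all. We can compute a head start, with one layer and special runs of length at most $r$, whose gain is at least
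$$\frac{\lambda-N/L}{12}-D(\kappa+\tau+1).$$
\end{lemma}
\begin{proof}
Let $U$ be the union of these tracks, which we may assume nonempty. A \emph{gap} is a maximal path of $\sigma$ outside $U$. It has a left neighbour $x$ and a right neighbour $y$ in $U$, and we call it \emph{closed} if $y=f(x)$. There are $|U|-\kappa$ gaps. A closed gap with a long left neighbour has at least $L$ elements, so there are at most $N/L$ of those. Hence at least $\lambda-\kappa-N/L$ gaps are not closed.

Two gaps \emph{clash} if a neighbour of one equals a neighbour of the other, or is its image or preimage under $f$. A gap clashes with at most $11$ others. We can thus \emph{spare} at least a twelfth of the gaps that are not closed, in such a way that no two spared gaps clash.

Open the first arc of every gap that is not spared, and the elements just before and after each track along $f$. The tracks give the special runs. Mark their entries and exits, the element $0$, and $\sigma(x)$ for every contact $x\in U$. Then $|S_0|$ is at most $|U|+2\tau$ minus the number of spared gaps, and $|B_0|\leq\kappa+2\tau+1$. This gives the stated gain.

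At any stage, even in the middle of a run, the arc leaving an element $y\in U$ leads to a marked element, or to the first element of a gap whose left neighbour is $y$ or $f^{-1}(y)$. A block can only cross a gap completely if that gap is spared. If it crossed two gaps in succession, they would clash. If it were a cycle crossing a single gap, that gap would be closed, or the cycle would be $\sigma$. This proves (H1), and shows that the job of each special run is acyclic.

Of any two consecutive black arcs that remain in a block, one is opened in $S_1$. With $S_1$ opened, two arcs of a special run can therefore lie in the same block only if they are the two neighbours of a spared gap with one element. Each spared gap makes at most one element fail to be fresh, and two such elements are not consecutive in their run because spared gaps do not clash. Lemma~\ref{lem:place} now gives (H2).
\end{proof}

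\subsection{An approximation ratio below $3/2$}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There are a constant $\rho<3/2$ and a randomised algorithm that, given any permutation $\pi$, returns in expected polynomial time a sequence of at most $\rho\cdot ptd(\pi)$ prefix transpositions that sorts $\pi$.
\end{theorem}
\begin{proof}
Let $\alpha=1/(8(D+2))$ and $\beta=\alpha/(48D)$. Choose $r$, then $L$, then $W\geq5r$, each large in terms of the preceding constants, and put $\delta=\beta/(2\Delta)$. Then choose $0<\gamma\leq\delta/8$ small in terms of all of these, and put $\varepsilon=\gamma/8$. We reduce $\pi$, and solve the problem by exhaustive search if $n$ is then below a suitable constant.

Otherwise, the algorithm computes the following head starts:
\begin{itemize}
\item the empty one;
\item that of Lemma~\ref{lem:imitate} for the partition of $V$ into $\lceil N/W\rceil$ \emph{windows} of at most $W$ consecutive elements of $\sigma$;
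\item for each colour, that of Lemma~\ref{lem:imitate} for the sets $\widehat Z$ of its tracks;
\item for each colour, that of Lemma~\ref{lem:long}.
\end{itemize}
It applies Theorem~\ref{thm:upper} to each of them and returns the shortest sequence.

If $2\,ptd(\pi)>(1+\gamma)N$, Corollary~\ref{cor:first} bounds the ratio by
$$1+\frac{1/2+2\varepsilon}{1+\gamma}\leq\frac32-\frac\gamma8.$$

Assume now that $2\,ptd(\pi)\leq(1+\gamma)N$. Then $c\leq\gamma N+2$ by~\eqref{eq:labarre}, and the number $u$ of elements that are not clean is at most $3\gamma N+5$ by Lemma~\ref{lem:clean}. Let $\lambda$ and $\kappa$ be the total numbers of long elements and of contacts. We claim that one of the head starts has gain at least $\delta N$.

\begin{enumerate}
\item Suppose that $\lambda\leq\alpha N$. In each window $T_j$, let $U_j$ consist of the clean elements $x$ with $\widehat{\{x\}}\subseteq T_j$. A clean element $x$ is left out only if $x$ or $f^{-1}(x)$ is long, or if $x$ is among the first or last $L$ elements of its window. The number $E$ of elements left out is thus at most $u+2\lambda+2L\lceil N/W\rceil$. We have $\sum a(U_j)\geq N-2E$ and $\sum q(U_j)\leq E$. By Lemma~\ref{lem:imitate}, the gain is at least $N-(D+2)E-C\geq N/2$.

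\item Suppose that $\kappa\geq\beta N$. Apply Lemma~\ref{lem:imitate} with the clean elements of each track. The gains of the $\Delta$ colours add up to at least
$$\kappa-2u-D\left(\frac Nr+c+u\right)-C\Delta\geq\frac{\beta N}2.$$

\item Suppose that $\lambda>\alpha N$ and $\kappa<\beta N$. At least $\lambda-N/r-c$ long elements lie in tracks. By Lemma~\ref{lem:long}, the gains of the $\Delta$ colours add up to at least
$$\frac1{12}\left(\lambda-\frac Nr-c-\frac{\Delta N}L\right)-D\left(\kappa+\frac Nr+c+\Delta\right)\geq\frac{\alpha N}{24}\geq\frac{\beta N}2.$$
\end{enumerate}
In the last two cases some colour has gain at least $\beta N/(2\Delta)=\delta N$, and the claim follows. Theorem~\ref{thm:upper} then gives at most
$$\frac{3N}4+\frac{\gamma N}2+1-\frac{\delta N}4+\varepsilon N\leq\left(\frac34-\frac\delta8\right)N$$
moves. Since $ptd(\pi)\geq(N-1)/2$, the ratio is at most $3/2-\delta/8$ for large $n$. We may therefore take $\rho=3/2-\gamma/8$.
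\end{proof}

\section{Conclusions}

We have lowered the approximation ratio for sorting by prefix transpositions from $2$ to a constant below $3/2$. The technique behind this, Theorem~\ref{thm:amortise}, offers one answer to the question about upper bounds raised in~\cite{L13}. It turns a shallow schedule of local rearrangements that avoids short cycles into a sorting sequence, at almost no cost for the order of the pieces.

The result has clear limits. We did not compute $\rho$, and the proof gives a value extremely close to $3/2$. The algorithm is randomised, and its running time hides enormous constants. The error terms are also too large to decide whether the diameter is exactly $n-\lfloor n/4\rfloor$, as conjectured in~\cite{DM}.

Three questions suggest themselves. First, can a ratio such as $4/3$ be reached? By Theorem~\ref{thm:upper}, better ratios would follow from head starts of larger gain, and finding those is a question about the cycle graph alone. Second, is there a simple deterministic algorithm with a ratio below $2$? Third, does the method extend to prefix reversals? That would require signed versions of Lemmas~\ref{lem:place} and~\ref{lem:batch}, in which segments may be turned around.

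\end{document}
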